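\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dm}{\,\mathrm{d}m}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tnorm}[1]{{\vert\kern-0.25ex\vert\kern-0.25ex\vert #1\vert\kern-0.25ex\vert\kern-0.25ex\vert}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\BV}{BV}
\DeclareMathOperator{\osc}{osc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
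\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The optimal range and modulus of stability of statistical limit laws for piecewise expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The variance and the large deviation rate function of an observable $g$ of a chaotic map are encoded in the leading eigenvalue $\lambda(z)$ of a twisted transfer operator. Crimmins and Froyland showed that $\lambda(z)$ and its derivatives are H\"older stable under perturbations of Keller--Liverani type, for $z$ in a small neighbourhood of $0$. We find the exact range and modulus of this stability for positive perturbations. If the untwisted operators obey a uniform Lasota--Yorke inequality with contraction rate $\alpha$, then all derivatives are stable at every real $x$ with $\lambda(x)>\alpha\sup e^{xg}$. This holds even though the perturbed twisted operators need not be quasi-compact on the original Banach space. A perturbation of size $\tau$ moves the $n$th derivative by $O(\omega_x(\tau)\abs{\log\tau}^n)$ and the rate function by $O(\omega_x(\tau))$, where $\omega_x$ is the modulus of continuity of a conformal measure. The latter bound is attained for every system in our setting. For mixing Lasota--Yorke maps with density bounded below, stability fails outside the closure of the above range.
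\end{abstract}

\maketitle

\section{Introduction}

Much of the statistical theory of expanding maps rests on a spectral gap. Let $T$ be a non-singular map of a probability space $(X,m)$ whose transfer operator $\LL$ has such a gap on a Banach space $(B,\norm{\cdot})$, and let $g\in B$ be a real observable. In the Nagaev--Guivarc'h method \cite{HH,AV} one studies the sums $S_ng=\sum_{k<n}g\circ T^k$ through the twisted operators $\LL(z)f=\LL(e^{zg}f)$. The derivatives at $0$ of the logarithm of the leading eigenvalue $\lambda_0(z)$ are the asymptotic cumulants of $S_ng$, and the convex conjugate of $\log\lambda_0$ is the large deviation rate function.

Discretising $\LL$, adding noise, or changing $T$ produces operators $\LL_\epsilon$ that are usually far from $\LL$ in norm. Keller and Liverani \cite{KL} showed that the isolated spectrum is nevertheless stable under a condition (KL), recalled in Definition \ref{def:KL}. It asks that $\LL_\epsilon-\LL$ have small norm $\tnorm{\LL_\epsilon-\LL}\le\tau(\epsilon)$ as an operator from $B$ to $L^1(m)$, and that
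\[
 \norm{\LL_\epsilon^nf}\le C_2\alpha^n\norm f+C_3K^n\abs f_1
\]
uniformly in $\epsilon$, with $\alpha<1$. Crimmins and Froyland \cite[Theorems A and B]{CF} proved that (KL) for the untwisted operators implies H\"older stability of the leading spectral data of $\LL_\epsilon(z)f=\LL_\epsilon(e^{zg}f)$ and of all their derivatives in $z$. They deduced stability of the variance and, for positive $\LL_\epsilon$, of the rate function. Their argument treats the twist as a small perturbation in norm. It therefore reaches only a small disc of values of $z$, whose radius depends on all the constants in (KL) and on $\norm g$, and only deviations close to the mean.

In this paper we determine how far, and how fast, the convergence really goes. For $x,s\in\R$ put
\begin{equation}\label{eq:Lambda}
 \Lambda_\epsilon(x)=\limsup_{n\to\infty}\frac1n\log\int\LL_\epsilon(x)^n1\dm,
 \qquad r_\epsilon(s)=\sup_{x\in\R}\,(sx-\Lambda_\epsilon(x)),
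\end{equation}
where $\LL_0=\LL$. The range is the open interval
\begin{equation}\label{eq:U}
 U_\alpha=\{x\in\R:\Lambda_0(x)>\log\alpha+\sup(xg)\}.
\end{equation}
It depends on the perturbation only through $\alpha$. When $g$ has mean zero it contains every $x$ with $\sup(xg)<\log(1/\alpha)$. The modulus is
\begin{equation}\label{eq:omega}
 \omega_x(t)=\sup\{\abs{\nu_x(u)}:\norm u\le1,\ \abs u_1\le t\},
\end{equation}
where $\nu_x$ is the leading eigenfunctional (the conformal measure) of $\LL(x)$. One has $\omega_0(t)\le t$, and in general $\omega_x(t)$ is bounded by an explicit power of $t$. When $B=\BV$, $\omega_x(t)$ is comparable to the largest $\nu_x$-mass of an interval of length $t$.

Our standing assumptions (H) are given in Definition \ref{def:H}. They concern only the unperturbed system and the number $\alpha$. The first result is stated precisely as Theorem \ref{thm:main}.

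\begin{mainthm}\label{thmA}
Assume (H), and let $\{\LL_\epsilon\}$ be positive operators satisfying (KL). For $z$ in a complex neighbourhood of any compact interval $V\subset U_\alpha$, and for small $\epsilon$, the operator $\LL_\epsilon(z)$ has a simple leading eigenvalue $\lambda_\epsilon(z)$ and a uniform spectral gap on an interpolation space between $B$ and $L^\infty(m)$. The spectral data are analytic in $z$ and converge on $V$ together with all their derivatives. In particular, with $\tau=\tau(\epsilon)$,
\[
 \abs{\lambda_\epsilon^{(n)}(x)-\lambda_0^{(n)}(x)}\le C\,n!\,\omega_x(\tau)\abs{\log\tau}^n\qquad(x\in V,\ n\ge0).
\]
\end{mainthm}

Theorem \ref{thmA} cannot be proved by verifying (KL) on $B$ for the twisted operators. Under its hypotheses $\LL_\epsilon(x)$ may fail to be quasi-compact on $B$ for every $\epsilon>0$ (Example \ref{ex:space}). Positivity cannot be dropped either (Example \ref{ex:positive}).

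The second result gives the statistical consequences (Corollary \ref{cor:cumulants} and Theorem \ref{thm:rate}).

\begin{mainthm}\label{thmB}
In the setting of Theorem \ref{thmA}, let $g$ have mean zero and positive asymptotic variance.
\begin{enumerate}
\item The $n$th asymptotic cumulant changes by $O(\tau\abs{\log\tau}^n)$.
\item If $x\in U_\alpha$ and $s=\Lambda_0'(x)$, then $\abs{r_\epsilon(s)-r_0(s)}\le C\omega_x(\tau)$, locally uniformly in $x$.
\item For every $s$ one has $\liminf_{\epsilon\to0}r_\epsilon(s)\ge\bar r(s)$, where $\bar r$ is the closed convex envelope of $\min\{r_0,\log(1/\alpha)\}$ on $[\inf g,\sup g]$.
\end{enumerate}
\end{mainthm}

The condition in (2) says that the tangent to $r_0$ at $s$ stays below the level $\log(1/\alpha)$ on $[\inf g,\sup g]$. The third result shows that these statements are optimal (Theorem \ref{thm:range}, Proposition \ref{prop:modulus} and Example \ref{ex:logs}).

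\begin{mainthm}\label{thmC}
Let $g$ have mean zero and positive asymptotic variance.
\begin{enumerate}
\item Let $T$ be any mixing Lasota--Yorke map with density bounded below, let $g\in\BV$, and let $\alpha$ exceed the Lasota--Yorke contraction rate of $T$. There are deterministic perturbations satisfying (KL) with this $\alpha$ for which $r_\epsilon\to\bar r$ on $(\inf g,\sup g)$. For them $\Lambda_\epsilon(x)\not\to\Lambda_0(x)$ at every $x\notin\overline{U_\alpha}$, and $r_\epsilon(s)\not\to r_0(s)$ at every $s\in(\inf g,\sup g)$ outside the closure of $\Lambda_0'(U_\alpha)$.
\item For every system covered by Theorem \ref{thmB} and every $x\in U_\alpha\setminus\{0\}$, the order $\omega_x(\tau)$ is attained by Markov perturbations, both for the eigenvalue and for the rate function. This order is never $O(\tau)$.
\item The factor $\abs{\log\tau}^n$ in Theorem \ref{thmA} cannot be reduced for any $n$.
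\end{enumerate}
\end{mainthm}

Part (1) concerns the whole class (KL). A particular scheme, such as Ulam's method, may converge on a larger set.

The closest earlier results are those of \cite{CF} and their extension to Anosov maps in \cite{CF2}, both of which are local in $z$. For uniformly mixing families of interval maps, Keller, Howard and Klages \cite{KHK} obtained the cases $n=1,2$ of Theorem \ref{thmB}(1), building on the bound $\tau\abs{\log\tau}$ for invariant densities \cite{Keller}. We use their device of stopping a telescoping sum at a logarithmic time. Inequalities like the one in \eqref{eq:U} are classical criteria for quasi-compactness of a single weighted transfer operator \cite{HK,BK}. H\"older exponents that depend on the leading eigenvalue occur in \cite{KL} and, for maps with holes, in \cite{BR}. Continuity of the pressure under more restrictive perturbations of the map is studied, for example, in \cite{Raith,CV}, and \cite{HLP} applies \cite{KL} to the dependence of twisted Markov kernels on the twist parameter. What is new here is that untwisted information controls all positive perturbations on an explicit and optimal range, with an optimal modulus.

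Section \ref{sec:spectral} recalls the perturbation theory we need and proves Theorem \ref{thmA}. Section \ref{sec:stat} treats cumulants and rate functions, and shows that the modulus is optimal. Section \ref{sec:interval} contains the constructions for interval maps. Section \ref{sec:multi} applies the results to the multidimensional maps of Saussol \cite{Saussol}.

\section{Spectral stability}\label{sec:spectral}

We write $\abs\cdot_1$ and $\abs\cdot_\infty$ for the norms of $L^1(m)$ and $L^\infty(m)$, and $\abs f$ for the pointwise modulus. Suprema and infima of functions on $X$ are essential ones. The letters $C$ and $c$ denote positive constants that may change from line to line. The index $\epsilon$ may run through an interval or through a sequence tending to $0$.

\subsection{Quasi-compact operators and weak perturbations}

Let $(E,\norm\cdot)$ be a complex Banach space contained in $L^1(m)$, with $\abs\cdot_1\le\norm\cdot$, whose unit ball is relatively compact in $L^1(m)$. Put $\tnorm A=\sup_{\norm f\le1}\abs{Af}_1$. An operator $A\in L(E)$ is \emph{simple quasi-compact} if $A=\lambda\Pi+N$, where $\Pi$ is a projection of rank one, $\Pi N=N\Pi=0$, and the spectral radius $\rho(N)$ is less than $\abs\lambda$.

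\begin{definition}\label{def:KL}
A family $\{A_\epsilon\}_{\epsilon\ge0}\subset L(E)$ satisfies (KL) with rate $\alpha\in(0,1)$ if there are $C_1,C_2,C_3,K\ge1$ such that, for all $\epsilon$, $n$ and $f$,
\begin{enumerate}[label=\textup{(KL\arabic*)}]
\item $\tnorm{A_\epsilon-A_0}\le\tau(\epsilon)$, where $0<\tau(\epsilon)\to0$ as $\epsilon\downarrow0$;
\item $\abs{A_\epsilon^nf}_1\le C_1K^n\abs f_1$;
\item $\norm{A_\epsilon^nf}\le C_2\alpha^n\norm f+C_3K^n\abs f_1$.
\end{enumerate}
\end{definition}

\begin{proposition}[\cite{Hennion}]\label{prop:Hennion}
If $A\in L(E)$ and $\norm{A^nf}\le a_n\norm f+b_n\abs f_1$ for all $n$ and $f$, then the essential spectral radius of $A$ is at most $\liminf a_n^{1/n}$. Spectral points of larger modulus are eigenvalues of finite multiplicity and poles of the resolvent.
\end{proposition}

\begin{proposition}[{\cite[Theorem 1 and Corollary 1]{KL}}]\label{prop:KL}
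Let $\{A_\epsilon\}$ satisfy (KL) with rate $\alpha$, let $A_0=\lambda_0\Pi_0+N_0$ be simple quasi-compact, and let $\max\{\alpha,\rho(N_0)\}<r<\abs{\lambda_0}$. For each small $\delta>0$ and all sufficiently small $\epsilon$, the resolvents $(\zeta-A_\epsilon)^{-1}$ are uniformly bounded in $L(E)$ on $\{\abs\zeta\ge r,\ \abs{\zeta-\lambda_0}\ge\delta\}$. The spectrum of $A_\epsilon$ in $\{\abs{\zeta-\lambda_0}<\delta\}$ is one algebraically simple eigenvalue $\lambda_\epsilon$, with projection $\Pi_\epsilon$. Moreover $\lambda_\epsilon\to\lambda_0$ and $\tnorm{\Pi_\epsilon-\Pi_0}\to0$.
\end{proposition}

\subsection{Spectral stability of twisted positive operators}

\begin{definition}\label{def:H}
Condition (H) consists of the following requirements.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $B\subset L^\infty(m)$ is a complex Banach space containing the constants, $\abs\cdot_\infty\le\norm\cdot$, and the unit ball of $B$ is relatively compact in $L^1(m)$.
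\item If $f,h\in B$ then $\bar f,\abs f,fh\in B$ and, for a constant $C_B\ge1$,
\[
 \norm{\,\abs f\,}\le C_B\norm f,\qquad \norm{fh}\le C_B(\norm f\abs h_\infty+\abs f_\infty\norm h).
\]
\item $\LL$ is simple quasi-compact on $B$, with decomposition $\LL f=v\int f\dm+Nf$, where $v$ is the invariant density.
\item $g$ is real and $g\circ T^k\in B$ for all $k\ge0$.
\item Either $\inf v>0$ or $\rho(N)\le\alpha$.
\end{enumerate}
\end{definition}

Condition (H2) is a quantitative form of the algebra and lattice assumptions of \cite{CF}, and it holds for the spaces used there. Condition (H4) does not appear in \cite{CF}. It is automatic for Lasota--Yorke maps, and Section \ref{sec:multi} shows that it is not needed for the multidimensional perturbations of \cite{CF}. Condition (H5) can always be arranged by increasing $\alpha$.

If $\LL_\epsilon$ is positive, then $e^{yg}\le e^{\sup((y-x)g)}e^{xg}$ gives
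\begin{equation}\label{eq:lip}
 \Lambda_\epsilon(y)\le\Lambda_\epsilon(x)+\sup((y-x)g)\qquad(x,y\in\R).
\end{equation}
Since $\Lambda_0(0)=0$, it follows that $U_\alpha$ is an open interval containing $0$.

For $0<\theta<1$ let $B_\theta$ be the real interpolation space $(L^\infty,B)_{\theta,\infty}$, see \cite{BL}. This is the Banach space of those $f\in L^\infty(m)$ for which
\[
 \norm f_\theta=\sup_{t>0}t^{-\theta}\KK(t,f)<\infty,\qquad\text{where}\quad \KK(t,f)=\inf_{b\in B}\,(\abs{f-b}_\infty+t\norm b).
\]
We have $\abs\cdot_\infty\le\norm\cdot_\theta\le\norm\cdot$ and $B\subset B_\theta\subset\CC$, where $\CC$ is the closure of $B$ in $L^\infty(m)$. Every element of the unit ball of $B_\theta$ is uniformly within $2t^\theta$ of the ball of radius $2t^{\theta-1}$ in $B$. Hence this unit ball is relatively compact in $L^1(m)$. A positive operator $R\in L(B)$ satisfies $\abs{Rf}\le R\abs f$. It therefore extends to a positive operator on $\CC$ of norm $\abs{R1}_\infty$, which is bounded on $B_\theta$ by Lemma \ref{lem:interp} below. From now on $\tnorm\cdot$ is the operator norm from $B$ to $L^1(m)$.

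\begin{theorem}\label{thm:main}
Assume (H). Let $\{\LL_\epsilon\}_{\epsilon\ge0}$, with $\LL_0=\LL$, be positive operators satisfying (KL) on $B$ with rate $\alpha$, and let $V\subset U_\alpha$ be a compact interval. There are $\theta\in(0,1)$, $\epsilon_V>0$, $C>0$ and a complex neighbourhood $D_V$ of $V$ such that the following hold for $\epsilon\le\epsilon_V$.
\begin{enumerate}
\item For $z\in D_V$ the operator $\LL_\epsilon(z)=\lambda_\epsilon(z)\Pi_\epsilon(z)+N_\epsilon(z)$ is simple quasi-compact on $B_\theta$, and $\lambda_\epsilon,\Pi_\epsilon,N_\epsilon$ are analytic in $z$. For real $z$ one has $\lambda_\epsilon(z)=e^{\Lambda_\epsilon(z)}$.
\item Let $\nu_x(f)=\int\Pi_0(x)f\dm$, let $\omega_x$ be given by \eqref{eq:omega}, and write $\tau=\tau(\epsilon)$. For $\epsilon>0$, $x\in V$ and $n\ge0$,
\begin{equation}\label{eq:main}
 \abs{\lambda_\epsilon^{(n)}(x)-\lambda_0^{(n)}(x)}\le C\,n!\,\omega_x(\tau)\abs{\log\tau}^n.
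\end{equation}
\item Put $\eta(x)=(\Lambda_0(x)-\sup(xg)-\log\alpha)/\log(K/\alpha)\in(0,1]$. Then $\omega_x(t)\le Ct^{\eta(x)}$ for $0<t\le1$, and for the same $\epsilon,x,n$,
\[
 \tnorm{\Pi_\epsilon^{(n)}(x)-\Pi_0^{(n)}(x)}+\tnorm{N_\epsilon^{(n)}(x)-N_0^{(n)}(x)}\le C\,n!\,\tau^{\eta(x)}\abs{\log\tau}^{n+1}.
\]
\end{enumerate}
\end{theorem}

The proof runs as follows. After normalisation, the twisted operator is dominated by the untwisted one. Thus (KL3) shows that an error which is bounded in $B$ and small in $L^1$ decays at rate $\alpha$ in the supremum norm, although it may grow in $B$. Next, since $T$ is deterministic, the weights collected along an orbit can all be applied at its starting point, and then (KL3) contracts the strong norm. For the perturbed operators this rearrangement creates an error, which a Cauchy--Schwarz inequality bounds by a function of the kind just described. For small $\theta$, the decay of this error in $L^\infty$ outweighs its growth in $B$. This gives (KL) on $B_\theta$. A second use of domination gives the sharp modulus.

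\subsubsection{Proof of Theorem \ref{thm:main}}

We begin with a form of the interpolation inequality.

\begin{lemma}\label{lem:interp}
Let $R$ be a linear operator on $\CC$ that preserves $B$. Suppose that $\abs{Rf}_\infty\le a\abs f_\infty$ on $\CC$ and $\norm{Rb}\le a'\norm b+D\abs b_\infty$ on $B$, where $a,a'>0$. Then
\[
 \norm{Rf}_\theta\le a^{1-\theta}(a')^\theta\norm f_\theta+2D\abs f_\infty .
\]
\end{lemma}
\begin{proof}
Comparison with $b=0$ shows that the infimum defining $\KK(\cdot,f)$ may be restricted to $\abs{f-b}_\infty\le\abs f_\infty$, and then $\abs b_\infty\le2\abs f_\infty$. Approximating $Rf$ by $Rb$ gives $\KK(t,Rf)\le a\KK(ta'/a,f)+2tD\abs f_\infty$. Only $t\le1$ matters in $\norm\cdot_\theta$, since $\KK(t,\cdot)=\abs\cdot_\infty$ for $t\ge1$.
\end{proof}

In Steps 1--4 we fix $x\in V$ and write
\[
 w=e^{xg-\sup(xg)},\qquad A_\epsilon f=\LL_\epsilon(wf),\qquad \lambda=e^{\Lambda_0(x)-\sup(xg)}\in(\alpha,1].
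\]
We have $w\in B$ and $0<\inf w\le w\le1$. Hence, by (KL3) and (H2),
\begin{equation}\label{eq:dom}
 \abs{A_\epsilon^nf}\le\LL_\epsilon^n\abs f\le C\alpha^n\norm f+CK^n\abs f_1\qquad(f\in B).
\end{equation}
Fix $p$ so large that $\alpha_*:=(C_2C_B)^{1/p}\alpha<\lambda$. Let $G_n=\prod_{k<n}w\circ T^k$, so that $0<G_n\le1$. By (H4), $G_p\in B$. Define
\[
 P_\epsilon f=\LL_\epsilon^p(G_pf),\qquad E_\epsilon=A_\epsilon^p-P_\epsilon .
\]
Since $\LL((h\circ T)f)=h\LL f$, we have $A_0^nf=\LL^n(G_nf)$, and so $P_0=A_0^p$. By (KL3) and (H2),
\begin{equation}\label{eq:P}
 \norm{P_\epsilon f}\le\alpha_*^p\norm f+C\abs f_\infty .
\end{equation}

\paragraph{\bf Step 1: The unperturbed operator.}

\begin{lemma}\label{lem:unperturbed}
$A_0$ is simple quasi-compact on $B$ and on every $B_\theta$. Its leading eigenvalue is $\lambda$, and its leading projection is positive.
\end{lemma}
\begin{proof}
Iterating \eqref{eq:P} and using \eqref{eq:dom} gives, for $k\ge1$,
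\[
 \norm{A_0^{pk}f}\le\alpha_*^{pk}\norm f+C\sum_{j<k}\alpha_*^{p(k-1-j)}\abs{A_0^{pj}f}_\infty\le Ck\alpha_*^{pk}\norm f+D_k\abs f_1 .
\]
By Proposition \ref{prop:Hennion} the essential spectral radius of $A_0$ is at most $\alpha_*$. Since $\alpha_*<\lambda\le\rho(A_0)$, there is an eigenfunction $f$ whose eigenvalue has modulus $\rho(A_0)$. The inequality $\rho(A_0)^n\abs f_1\le\abs f_\infty\int A_0^n1\dm$ shows that $\rho(A_0)=\lambda$.

The rest is a Perron--Frobenius argument. For $\abs\zeta>\lambda$ we have $\abs{(\zeta-A_0)^{-1}f}\le\abs f_\infty(\abs\zeta-A_0)^{-1}1$. So $\lambda$ is a pole of the resolvent, of order $k\ge1$ say. The operator $Q=\lim_{t\downarrow\lambda}(t-\lambda)^k(t-A_0)^{-1}$ is positive and non-zero, so $Q1\ne0$. The functional $\nu=\int Q(\cdot)\dm$ is positive, $\nu(1)>0$, and $\nu A_0=\lambda\nu$.

We claim that $\nu(v)>0$. This is clear if $\inf v>0$. Otherwise $\rho(N)<\lambda$ by (H5), and $\nu(v)=0$ would give the contradiction $\lambda^n\nu(1)\le\nu(\LL^n1)=\nu(N^n1)$. Now let $0\le f\in B$ be non-zero. Then $\lambda^n\nu(f)\ge(\inf w)^n\nu(\LL^nf)$ and $\nu(\LL^nf)\to\nu(v)\int f\dm$, so $\nu(f)>0$. In particular $\nu(Q1)>0$. Thus $Q^2\ne0$, which forces $k=1$.

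Let $A_0f=\zeta f$ with $f\neq0$ and $\abs\zeta=\lambda$. The function $A_0\abs f-\lambda\abs f$ is non-negative and annihilated by $\nu$, so it vanishes. Put $\phi=\bar f/\abs f$ where $f\ne0$, and $\phi=0$ elsewhere. Then
\[
 \int(\phi\circ T^n)fG_n\dm=\zeta^n\abs f_1,\qquad \int\abs fG_n\dm=\lambda^n\abs f_1 .
\]
Equality in the triangle inequality gives $(\phi\circ T^n)f=(\zeta/\lambda)^n\abs f$. Hence $\int\phi\,\LL^nf\dm=(\zeta/\lambda)^n\abs f_1$. The left side converges, so $\zeta=\lambda$.

If $f$ is also real, then its positive and negative parts satisfy $A_0f_\pm=\lambda f_\pm$. So $\LL^nf_\pm\le(\lambda/\inf w)^nf_\pm$ and $\min\{\LL^nf_+,\LL^nf_-\}=0$. Letting $n\to\infty$ shows that $f_+=0$ or $f_-=0$. No real eigenfunction has integral zero, so the eigenspace is one-dimensional.

We conclude that $\lambda^{-n}A_0^n-Q$ decays exponentially in $L(B)$. By positivity it is bounded in $L(\CC)$, so it decays exponentially in $L(B_\theta)$ by Lemma \ref{lem:interp}.
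\end{proof}

\paragraph{\bf Step 2: Growth in the supremum norm.}

\begin{lemma}\label{lem:sup}
There is $C$ such that, for every $n\ge0$,
\[
 \limsup_{\epsilon\to0}\abs{A_\epsilon^n1}_\infty\le C\lambda^n,\qquad \limsup_{\epsilon\to0}\abs{P_\epsilon^n1}_\infty\le C\lambda^{pn}.
\]
\end{lemma}
\begin{proof}
Write $A_\epsilon^n1=A_0^n1+\sum_{j<n}A_\epsilon^{n-1-j}u_j$ with $u_j=(A_\epsilon-A_0)A_0^j1$. By Lemma \ref{lem:unperturbed} we have $\norm{u_j}\le C\lambda^j$, and by (KL1) we have $\abs{u_j}_1\to0$ as $\epsilon\to0$. So \eqref{eq:dom} bounds the first upper limit by $C\lambda^n+C\sum_{j<n}\alpha^{n-1-j}\lambda^j\le C\lambda^n$. The second bound is proved in the same way, because $\abs{P_\epsilon^nf}\le\LL_\epsilon^{pn}\abs f$ and, by telescoping, $\tnorm{P_\epsilon-P_0}\to0$.
\end{proof}

\paragraph{\bf Step 3: The cost of moving the weights to time zero.}
The next lemma controls an operator by its action on a few quadratic expressions, as in Korovkin's theorem on positive operators.

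\begin{lemma}\label{lem:error}
There is $C$ such that $\limsup_{\epsilon\to0}\norm{A_\epsilon^nE_\epsilon}_{L(\CC)}\le C(\alpha\lambda)^{n/2}$ for every $n\ge0$.
\end{lemma}
\begin{proof}
Call a matrix $(F_{ij})$ with entries in $\CC$ non-negative if it is positive semi-definite almost everywhere. Equivalently, $\sum c_i\bar c_jF_{ij}\ge0$ for every constant vector $c$. For real $d_i\in\CC$, the operation
\begin{equation}\label{eq:matrix}
 (F_{ij})\longmapsto(\LL_\epsilon(d_id_jF_{ij}))
\end{equation}
preserves non-negativity. Given $f\in\CC$, start from $F_{ij}=a_i\bar a_j$ with $a=(1,G_p,f)$, and apply \eqref{eq:matrix} $p$ times with $d=(w,1,1)$. The resulting matrix has $F_{31}-F_{32}=E_\epsilon f$ and $F_{33}=\LL_\epsilon^p(\abs f^2)$. Writing $\tilde A_\epsilon h=\LL_\epsilon(w^2h)$, we also have
\[
 q_\epsilon:=F_{11}-2F_{12}+F_{22}=\tilde A_\epsilon^p1-2A_\epsilon^pG_p+\LL_\epsilon^p(G_p^2)\ge0 .
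\]
The Cauchy--Schwarz inequality for the vectors $(1,-1,0)$ and $(0,0,1)$ gives $\abs{E_\epsilon f}^2\le q_\epsilon F_{33}\le Cq_\epsilon\abs f_\infty^2$.

The functions $q_\epsilon$ do not depend on $f$ and are bounded in $B$. At $\epsilon=0$ we have $F_{11}=F_{12}=F_{22}=\LL^p(G_p^2)$, so $q_0=0$. Hence $\abs{q_\epsilon}_1\to0$ by (KL1), (KL2) and telescoping. For any $\xi>0$ we have $\sqrt{q_\epsilon}\le\xi+q_\epsilon/\xi$, and therefore
\[
 \abs{A_\epsilon^nE_\epsilon f}\le C\abs f_\infty\,(\xi A_\epsilon^n1+\xi^{-1}A_\epsilon^nq_\epsilon).
\]
By Lemma \ref{lem:sup} and \eqref{eq:dom}, the upper limit in the statement is at most $C(\xi\lambda^n+\xi^{-1}\alpha^n)$. Take $\xi=(\alpha/\lambda)^{n/2}$.
\end{proof}

\paragraph{\bf Step 4: Verification of (KL) on $B_\theta$.}
Let $\Gamma$ be an upper bound for the norms $\norm{A_\epsilon}$, valid for all $\epsilon$ and all $x\in V$. Since $\min_{x\in V}\lambda>\alpha$, we may fix $\theta\in(0,1)$, independent of $x\in V$, so small that
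\[
 \gamma_0:=\max\{(\alpha\lambda)^{(1-\theta)/2}\Gamma^\theta,\ \lambda^{1-\theta}\alpha_*^\theta\}<\lambda .
\]

\begin{lemma}\label{lem:LY}
For small $\epsilon$, the family $\{A_\epsilon\}$ satisfies (KL) on $B_\theta$ with a rate smaller than $\lambda$.
\end{lemma}
\begin{proof}
Condition (KL2) follows from $\abs{A_\epsilon^nf}\le\LL_\epsilon^n\abs f$. Condition (KL1) follows from
\[
 \abs{(A_\epsilon-A_0)f}_1\le C\KK(\tau(\epsilon),f)\le C\tau(\epsilon)^\theta\norm f_\theta .
\]
For (KL3), write
\[
 A_\epsilon^{pk}=P_\epsilon^k+\sum_{i+j=k-1}R_{ij},\qquad R_{ij}=A_\epsilon^{pj}E_\epsilon P_\epsilon^i .
\]
Let $\epsilon$ be small in terms of $k$. Lemmas \ref{lem:sup} and \ref{lem:error} and inequality \eqref{eq:P} give
\[
 \abs{R_{ij}f}_\infty\le C(\alpha\lambda)^{pj/2}\lambda^{pi}\abs f_\infty,\qquad
 \norm{R_{ij}b}\le C\,\Gamma^{pj}\alpha_*^{pi}\norm b+D_k\abs b_\infty ,
\]
with $C$ independent of $k$. The operator $P_\epsilon^k$ obeys the same bounds with $(i,j)=(k,0)$. Applying Lemma \ref{lem:interp} to each term, we obtain $\norm{A_\epsilon^{pk}f}_\theta\le C(k+1)\gamma_0^{pk}\norm f_\theta+D_k'\abs f_\infty$. Fix $\gamma\in(\gamma_0,\lambda)$ and then a large $n=pk$. For all small $\epsilon$,
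\begin{equation}\label{eq:LY1}
 \norm{A_\epsilon^nf}_\theta\le\gamma^n\norm f_\theta+C\abs f_\infty .
\end{equation}

It remains to replace $\abs f_\infty$ by $\abs f_1$. Given $f\in B_\theta$ and $b\in B$, put $\delta=\abs{f-b}_\infty$ and $b'=(\abs b-\delta)_+$. Then $0\le b'\le\abs f\le b'+2\delta$, and $\norm{b'}\le C(\norm b+\delta)$ by (H2). For $\epsilon$ small in terms of $j$, Lemma \ref{lem:sup} and \eqref{eq:dom} give
\[
 \abs{A_\epsilon^jf}_\infty\le C\lambda^j\delta+C\alpha^j\norm b+CK^j\abs f_1 .
\]
The infimum over $b$ of the first two terms is $C\lambda^j\KK((\alpha/\lambda)^j,f)$. Since $\lambda^{1-\theta}\alpha^\theta\le\gamma$, we get
\begin{equation}\label{eq:LY2}
 \abs{A_\epsilon^jf}_\infty\le C\gamma^j\norm f_\theta+CK^j\abs f_1 ,
\end{equation}
with $C$ independent of $j$. Iterate \eqref{eq:LY1} $l$ times and insert \eqref{eq:LY2}. For $\epsilon$ small in terms of $l$ this yields
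\[
 \norm{A_\epsilon^{nl}f}_\theta\le Cl\gamma^{nl}\norm f_\theta+D_l''\abs f_1 ,
\]
with $C$ independent of $l$. Fix $l$ with $Cl\gamma^{nl}<\lambda^{nl}$. The operators $A_\epsilon$ are uniformly bounded on $B_\theta$, so iterating the last inequality with the help of (KL2) proves (KL3).
\end{proof}

\paragraph{\bf Step 5: The decomposition near $V$.}
By Lemmas \ref{lem:unperturbed} and \ref{lem:LY}, Proposition \ref{prop:KL} applies on $B_\theta$ at every $x\in V$. Multiplication by $g$ is bounded on $B_\theta$. So $z\mapsto\LL_\epsilon(z)\in L(B_\theta)$ is entire and locally Lipschitz, uniformly in $\epsilon$. By the Neumann series, the resolvent bounds of Proposition \ref{prop:KL} persist for $z$ in a disc about $x$ that does not depend on $\epsilon$. On this disc the Riesz projection is analytic in $z$, and so has rank one \cite{Kato}.

Cover $V$ by finitely many such discs, and put $\hL_\epsilon(z)=\LL_\epsilon(z)/\lambda_\epsilon(z)$. We obtain a convex neighbourhood $D_V$ on which the decomposition in (1) holds, and $\kappa\in(0,1)$ such that
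\begin{equation}\label{eq:gap}
 c\le\abs{\lambda_\epsilon(z)}\le C,\qquad\norm{\Pi_\epsilon(z)}_\theta\le C,\qquad\norm{\hL_\epsilon(z)^n-\Pi_\epsilon(z)}_\theta\le C\kappa^n .
\end{equation}
For $\epsilon=0$ the same argument gives these bounds on $B$ as well. From now on all constants are uniform in $x\in V$, and we shrink $D_V$ and $\epsilon_V$ when necessary.

By Cauchy's estimates, $\lambda_\epsilon$ and $\Pi_\epsilon$ are Lipschitz in $z$, uniformly in $\epsilon$. Hence the convergence of $\lambda_\epsilon(x)$ and $\Pi_\epsilon(x)$ given by Proposition \ref{prop:KL} is uniform on $V$. Put
\[
 h_z=\Pi_0(z)1\in B,\qquad \nu_{\epsilon,z}(f)=\int\Pi_\epsilon(z)f\dm .
\]
Since $\nu_x(1)=\nu_x(h_x)=\int h_x\dm$ is positive and continuous on $V$, we may assume that
\begin{equation}\label{eq:nondeg}
 \abs{\nu_{\epsilon,z}(1)}\ge c,\qquad\abs{\nu_{\epsilon,z}(h_z)}\ge c\qquad(z\in D_V,\ \epsilon\le\epsilon_V).
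\end{equation}
For real $z$ the numbers $\int\LL_\epsilon(z)^n1\dm=\lambda_\epsilon(z)^n(\nu_{\epsilon,z}(1)+o(1))$ are non-negative. It follows that $\lambda_\epsilon(z)=e^{\Lambda_\epsilon(z)}$, and then from \eqref{eq:gap} that $\Pi_\epsilon(z)$ is positive. This proves (1).

\paragraph{\bf Step 6: The perturbed eigenfunctional.}
Let $\UU_t=\{u\in B:\norm u\le1,\ \abs u_1\le t\}$ and $\Delta(z)=\LL_\epsilon(z)-\LL_0(z)$. By (KL),
\begin{equation}\label{eq:Delta}
 \Delta(z)f\in C\norm f\,\UU_\tau\qquad(f\in B,\ z\in D_V).
\end{equation}
Testing on constant functions shows that $\omega_x(t)\ge ct$ for $t\le1$.

\begin{lemma}\label{lem:functional}
For $x\in V$ and small $\epsilon>0$, the number $W=\sup_{u\in\UU_\tau}\abs{\nu_{\epsilon,x}(u)}$ is at most $C\omega_x(\tau)$.
\end{lemma}
\begin{proof}
Let $f\in B$ and $f'=f-\Pi_0(x)f$. Then $\norm{\LL_0(x)^kf'}\le C(\kappa\lambda_0(x))^k\norm f$. Also $\lambda_\epsilon(x)/\lambda_0(x)\to1$ uniformly, and $\nu_{\epsilon,x}\Delta(x)=\nu_{\epsilon,x}(\lambda_\epsilon(x)-\LL_0(x))$. Hence we have the convergent telescoping series
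\[
 \nu_{\epsilon,x}(f')=\sum_{k\ge0}\lambda_\epsilon(x)^{-k-1}\nu_{\epsilon,x}\big(\Delta(x)\LL_0(x)^kf'\big).
\]
Using \eqref{eq:Delta} and $\Pi_0(x)f=\nu_x(f)h_x/\nu_x(1)$, we obtain
\begin{equation}\label{eq:absorb}
 \abs{\nu_{\epsilon,x}(f)}\le C\abs{\nu_x(f)}+CW\norm f .
\end{equation}
Choose $a>\alpha$ with $\lambda_\epsilon(x)e^{-\sup(xg)}\ge a$ for $x\in V$ and small $\epsilon$. For $u\in\UU_\tau$ and $k\ge1$, positivity gives
\[
 \abs{\nu_{\epsilon,x}(u)}\le\nu_{\epsilon,x}(\abs u)=\nu_{\epsilon,x}(\hL_\epsilon(x)^k\abs u)\le a^{-k}\nu_{\epsilon,x}(\LL_\epsilon^k\abs u).
\]
The function $f=\LL_\epsilon^k\abs u$ lies in $CK^k\UU_\tau$ and satisfies $\norm f\le C(\alpha^k+K^k\tau)$. So \eqref{eq:absorb} gives
\[
 W\le C(K/a)^k\omega_x(\tau)+Ca^{-k}(\alpha^k+K^k\tau)W,
\]
with $C$ independent of $k$. Choose $k$ large and then $\epsilon$ small, so that the coefficient of $W$ on the right is at most $1/2$. Since $W$ is finite, the lemma follows.
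\end{proof}

\paragraph{\bf Step 7: Complex twists and derivatives.}
Let $t>0$ be small and put $n_t=\lceil\log t/\log\kappa\rceil$. Let $y,z\in D_V$, with $y$ real and $\abs{z-y}\le1/\abs{\log t}$. For $0\le\epsilon\le\epsilon_V$ we have $\abs{e^{zg}/\lambda_\epsilon(z)}\le(1+C\abs{z-y})e^{yg}/\lambda_\epsilon(y)$. Consequently
\begin{equation}\label{eq:compare}
 \abs{\hL_\epsilon(z)^ju}\le C\hL_\epsilon(y)^j\abs u\qquad(u\in B,\ j\le n_t).
\end{equation}
Taking $j=n_t$, integrating, and using \eqref{eq:gap} on both sides gives
\begin{equation}\label{eq:compare2}
 \abs{\nu_{\epsilon,z}(u)}\le C\nu_{\epsilon,y}(\abs u)+Ct\norm u .
\end{equation}
Now take $t=\tau$ and $y=x\in V$. We have $(\lambda_\epsilon(z)-\lambda_0(z))\nu_{\epsilon,z}(h_z)=\nu_{\epsilon,z}(\Delta(z)h_z)$. So \eqref{eq:nondeg}, \eqref{eq:Delta}, \eqref{eq:compare2} and Lemma \ref{lem:functional} yield
\begin{equation}\label{eq:disc}
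 \abs{\lambda_\epsilon(z)-\lambda_0(z)}\le C\omega_x(\tau)\qquad\text{for }\abs{z-x}\le1/\abs{\log\tau}.
\end{equation}
Cauchy's estimates on this disc prove (2).

For (3), return to the notation $A_\epsilon,\lambda$ of Steps 1--4. Let $0<t\le1$, $u\in\UU_t$ and $j_0=\lceil\log t/\log(\alpha/K)\rceil$. Both $(\alpha/\lambda)^{j_0}$ and $(K/\lambda)^{j_0}t$ are at most $Ct^{\eta(x)}$. Since $\lambda\le1\le K$, (KL2) and \eqref{eq:dom} give
\[
 \lambda^{-j}\int A_\epsilon^j\abs u\dm\le Ct^{\eta(x)}\quad(j\le j_0),\qquad \lambda^{-j_0}A_\epsilon^{j_0}\abs u\le Ct^{\eta(x)}.
\]
The functions $\hL_\epsilon(x)^j1$ are uniformly bounded by \eqref{eq:gap}. Hence
\begin{equation}\label{eq:eta}
 \int\hL_\epsilon(x)^j\abs u\dm\le Ct^{\eta(x)}\qquad(j\ge0),
\end{equation}
provided that $(\lambda_0(x)/\lambda_\epsilon(x))^{j_0}$ is bounded. This proviso is trivial for $\epsilon=0$, and letting $j\to\infty$ gives $\omega_x(t)\le Ct^{\eta(x)}$. By \eqref{eq:disc} and $\min_V\eta>0$, the proviso then also holds for $\epsilon>0$ and $t=\tau$.

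Finally let $\abs{z-x}\le1/\abs{\log\tau}$ and $\norm f\le1$. Omitting the argument $z$, we have in $L^1(m)$
\[
 (\Pi_\epsilon-\Pi_0)f=\sum_{j<n_\tau}\hL_\epsilon^j(\hL_\epsilon-\hL_0)\hL_0^{n_\tau-1-j}f+O(\tau),\qquad
 \hL_\epsilon-\hL_0=\lambda_\epsilon^{-1}\Delta+(\lambda_0/\lambda_\epsilon-1)\hL_0 .
\]
By \eqref{eq:gap}, \eqref{eq:Delta}, \eqref{eq:compare}, \eqref{eq:disc} and \eqref{eq:eta}, each summand has $L^1$ norm at most $C\tau^{\eta(x)}$. Thus $\tnorm{\Pi_\epsilon(z)-\Pi_0(z)}\le C\tau^{\eta(x)}\abs{\log\tau}$. The same bound follows for $N_\epsilon(z)=\LL_\epsilon(z)-\lambda_\epsilon(z)\Pi_\epsilon(z)$. Cauchy's estimates prove (3) and complete the proof of Theorem \ref{thm:main}.\qed

\section{Stability of statistical limit laws}\label{sec:stat}

In this section we keep the hypotheses of Theorem \ref{thm:main}, and assume in addition that $\int gv\dm=0$. Jensen's inequality for the measure $v\dm$ gives $\Lambda_0\ge0$, so $U_\alpha$ contains $\{x:\sup(xg)<\log(1/\alpha)\}$. The asymptotic variance is $\sigma_g^2=\Lambda_0''(0)=\lambda_0''(0)$, see \cite{HH}. We call an operator Markov if it is positive and preserves integrals. In that case $\Lambda_\epsilon$ is the limiting logarithmic moment generating function of the sums of $g$ along the perturbed process.

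\subsection{Stability of the variance and higher cumulants}

\begin{corollary}\label{cor:cumulants}
For small $\epsilon>0$ and all $n\ge0$,
\[
 \abs{\Lambda_\epsilon^{(n)}(0)-\Lambda_0^{(n)}(0)}\le C\,n!\,\tau\abs{\log\tau}^n .
\]
\end{corollary}
\begin{proof}
The functional $\nu_0$ is integration against $m$, so $\omega_0(\tau)\le\tau$. Take logarithms in \eqref{eq:disc} at $x=0$ and apply Cauchy's estimates.
\end{proof}

\begin{remark}
If $\Lambda_\epsilon$ is read as $\log\lambda_\epsilon$, the corollary does not need $\LL_\epsilon$ to be positive. Indeed, near $z=0$ the argument of Step 5 applies on $B$ itself. So $h=\Pi_\epsilon(z)1$ is bounded in $B$ and $\abs{\nu_{0,z}(h)}\ge c$. Then \eqref{eq:disc} follows from $(\lambda_\epsilon(z)-\lambda_0(z))\nu_{0,z}(h)=\nu_{0,z}(\Delta(z)h)$ and the case $\epsilon=0$ of \eqref{eq:compare2}.
\end{remark}

\subsection{Stability of the rate function}

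For small $\epsilon$ the function $\Lambda_\epsilon$ is finite and Lipschitz on $\R$, by \eqref{eq:lip}. It is also convex. To see this, apply \eqref{eq:matrix} $n$ times, with $d=(e^{xg/2},e^{yg/2})$, to the $2\times2$ matrix of ones, and integrate. The determinant of the result is non-negative, which gives midpoint convexity.

Assume from now on that $\sigma_g^2>0$. Then $\Lambda_0$ is analytic, convex and not affine on $U_\alpha$, so it is strictly convex there. By the local G\"artner--Ellis theorem \cite{HH}, $\frac1n\log m(S_ng>ns)\to-r_0(s)$ for positive $s\in\Lambda_0'(U_\alpha)$. Put
\[
 \bar\Lambda(x)=\max\{\Lambda_0(x),\ \log\alpha+\sup(xg)\},\qquad\bar r(s)=\sup_{x\in\R}\,(sx-\bar\Lambda(x)).
\]
The conjugate of $\log\alpha+\sup(xg)$ equals $\log(1/\alpha)$ on $[\inf g,\sup g]$ and $+\infty$ elsewhere. So $\bar r$ is the convex envelope described in Theorem \ref{thmB}.

\begin{theorem}\label{thm:rate}
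Let $V\subset U_\alpha$ be a compact interval. For small $\epsilon>0$,
\[
 \abs{r_\epsilon(s)-r_0(s)}\le C\omega_x(\tau)\le C\tau^{\eta(x)}\qquad(x\in V,\ s=\Lambda_0'(x)).
\]
Moreover $\Lambda_\epsilon\to\Lambda_0$ on $\overline{U_\alpha}$, and on all of $\R$ one has $\limsup_{\epsilon\to0}\Lambda_\epsilon\le\bar\Lambda$ and $\liminf_{\epsilon\to0}r_\epsilon\ge\bar r$.
\end{theorem}
\begin{proof}
Near $V$ the non-negative analytic function $\Lambda_0''$ has finitely many zeros, each of finite order. So there is $k$ such that
\[
 \Lambda_0(y)-\Lambda_0(x)-\Lambda_0'(x)(y-x)\ge c\abs{y-x}^k
\]
for $x\in V$ and small $\abs{y-x}$. Let $\delta=1/\abs{\log\tau}$. By \eqref{eq:disc}, $\abs{\Lambda_\epsilon-\Lambda_0}\le C\omega_x(\tau)$ on $[x-\delta,x+\delta]$, and $\omega_x(\tau)=o(\delta^k)$ uniformly on $V$. The concave function $y\mapsto sy-\Lambda_\epsilon(y)$ is therefore smaller at $x\pm\delta$ than at $x$. Hence its supremum over $\R$ is attained in $[x-\delta,x+\delta]$. The supremum defining $r_0(s)$ is attained at $x$, and the first claim follows.

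Convergence extends from $U_\alpha$ to its closure by \eqref{eq:lip}. Suppose that $x\ge x_+:=\sup U_\alpha$. For $y\in U_\alpha$, \eqref{eq:lip} gives $\limsup\Lambda_\epsilon(x)\le\Lambda_0(y)+(x-y)\sup g$. As $y\uparrow x_+$ the right side tends to $\log\alpha+x\sup g$. The case $x\le\inf U_\alpha$ is symmetric. Finally $\liminf r_\epsilon(s)\ge sx-\bar\Lambda(x)$ for every $x$.
\end{proof}

\subsection{Optimality of the modulus}

\begin{proposition}\label{prop:modulus}
Assume (H) and $\sigma_g^2>0$, and let $\LL$ satisfy the inequality in (KL3) with rate $\alpha$. Let $x\in U_\alpha\setminus\{0\}$ and $s=\Lambda_0'(x)$. Then $\omega_x(t)/t\to\infty$ as $t\to0$. Moreover, there are Markov operators satisfying (KL) with rate $\alpha$ and $\tau(\epsilon)=\epsilon$ such that, for small $\epsilon>0$,
\[
 \lambda_\epsilon(x)-\lambda_0(x)\ge c\,\omega_x(\epsilon),\qquad r_0(s)-r_\epsilon(s)\ge c\,\omega_x(\epsilon).
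\]
\end{proposition}
\begin{proof}
The ratio $\omega_x(t)/t$ increases as $t$ decreases. If it were bounded, then $\abs{\nu_x(f)}\le C\abs f_1$ on $B$. Taking $f=e^{yS_ng}$ would give
\[
 \lambda_0(x)^{-n}\nu_x(\LL(x+y)^n1)\le C\int\LL(y)^n1\dm .
\]
For small $\abs y$ we have $\nu_x(h_{x+y})>0$, so $\Lambda_0(x+y)-\Lambda_0(x)\le\Lambda_0(y)$. Since $y$ may have either sign, $\Lambda_0'(x)=\Lambda_0'(0)$. This contradicts strict convexity.

For $\epsilon\le1$ choose $u'\in\UU_\epsilon$ with $\abs{\nu_x(u')}\ge\omega_x(\epsilon)/2$. Put $u=\abs{u'}/2$, so that $\nu_x(u)\ge\omega_x(\epsilon)/4$, and define
\begin{equation}\label{eq:rankone}
 \LL_\epsilon f=(1-b)\LL f+u\int f\dm,\qquad b=\int u\dm .
\end{equation}
This operator is Markov, and $\tnorm{\LL_\epsilon-\LL}\le2b\le\epsilon$. Its powers are
\[
 \LL_\epsilon^nf=(1-b)^n\LL^nf+\Big(\sum_{k<n}(1-b)^k\LL^ku\Big)\int f\dm .
\]
Since $\LL^ku=bv+N^ku$ for $k\ge1$, the sum is bounded in $B$ uniformly in $n$ and $\epsilon$. So (KL) holds with rate $\alpha$, and Theorem \ref{thm:main} applies.

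For $z$ near $x$ let $h=\Pi_\epsilon(z)1$. Applying $\nu_{0,z}$ to the equation $\LL_\epsilon(z)h=\lambda_\epsilon(z)h$ gives
\begin{equation}\label{eq:rankone2}
 \big(\lambda_\epsilon(z)-(1-b)\lambda_0(z)\big)\nu_{0,z}(h)=\nu_{0,z}(u)\int e^{zg}h\dm .
\end{equation}
Let $z=y$ be real with $\abs{y-x}\le1/\abs{\log\epsilon}$. Then $h\ge0$, $\int h\dm\ge c$ and $0\le\nu_y(h)\le C$. Also $\nu_x(u)\le C\nu_y(u)+C\epsilon$ by \eqref{eq:compare2}. It follows that
\[
 \lambda_\epsilon(y)-\lambda_0(y)\ge c\,\omega_x(\epsilon)-C\epsilon\ge c'\omega_x(\epsilon).
\]
By the proof of Theorem \ref{thm:rate}, the supremum defining $r_\epsilon(s)$ is attained at such a $y$. This gives the bound for the rate function.
\end{proof}

\section{Stability and instability for piecewise expanding interval maps}\label{sec:interval}

Let $X=[0,1]$ with Lebesgue measure, and let $B=\BV$ with $\norm f=\Var f+\abs f_1$. A Lasota--Yorke map has finitely many monotone branches, each $C^1$ up to its endpoints, with $\inf\abs{T'}>1$ and $1/\abs{T'}\in\BV$. Conditions (H1), (H2) and (H4) hold for every such map and every real $g\in\BV$. We call $T$ mixing if (H3) holds. Let $\alpha_T$ be the infimum of those $\alpha_0$ for which
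\begin{equation}\label{eq:LYT}
 \norm{\LL^nf}\le C\alpha_0^n\norm f+C\abs f_1\qquad(n\ge0,\ f\in\BV)
\end{equation}
holds with some $C$. It is classical that $\alpha_T<1$, see \cite{HK}. Iterating (KL3) for $\epsilon=0$ shows that no family satisfies (KL) with a rate below $\alpha_T$.

\subsection{Instability outside the range}

\begin{theorem}\label{thm:range}
Let $T$ be a mixing Lasota--Yorke map with $\inf v>0$. Let $g\in\BV$ be real, with mean zero and $\sigma_g^2>0$, and let $\alpha_T<\alpha<1$. There are Lasota--Yorke maps $T_\epsilon$, equal to $T$ outside two intervals whose lengths tend to $0$, whose transfer operators satisfy (KL) with rate $\alpha$ and for which
\[
 \Lambda_\epsilon\to\bar\Lambda\ \text{ on }\R,\qquad r_\epsilon\to\bar r\ \text{ on }(\inf g,\sup g).
\]
Moreover $\bar\Lambda>\Lambda_0$ outside $\overline{U_\alpha}$, and $\bar r<r_0$ on $(\inf g,\sup g)\setminus\overline{\Lambda_0'(U_\alpha)}$.
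\end{theorem}
\begin{proof}
We insert two repelling fixed points of slope close to $1/\alpha$ at places where $g$ is nearly extremal. Fix $\alpha_T<\alpha_0<\alpha_1<\alpha$, and let $\epsilon=1/M$ with $M$ a large integer.

Since $g\in\BV$, there are open intervals on which $g>\sup g-\epsilon$ and $g<\inf g+\epsilon$ respectively. In them choose distinct points $y^+$ and $y^-$ whose orbits avoid the endpoints of the branches and satisfy $T^ky^\pm\notin\{y^+,y^-\}$ for $k\ge1$. At each choice only countably many points are excluded. Within these intervals take disjoint intervals $J^\pm\ni y^\pm$, so short that $J=J^+\cup J^-$ satisfies
\[
 m(J)\le\alpha_0^M,\qquad T^kJ\cap J=\emptyset\quad(1\le k\le M).
\]
For $a\in[\alpha_1,\alpha]$, let $I^\pm\subset J^\pm$ be the concentric interval of length $a\,m(J^\pm)$, and let $I=I^+\cup I^-$. Let $T_\epsilon$ map $I^\pm$ affinely onto $J^\pm$, and agree with $T$ outside $I$. Its transfer operator is $\LL_\epsilon=H+F$, where
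\[
 Hf=\LL(\one_{I^c}f),\qquad Ff=a\one_J\,f\circ\psi,
\]
and $\psi:J\to I$ is the inverse of $T_\epsilon|_I$. Clearly (KL2) holds with $K=1$, and $\tnorm{\LL_\epsilon-\LL}\le2\alpha_0^M$.

We now verify (KL3). The constants below do not depend on $M$, $J$ or $a$. From $F^jf=a^j\one_Jf\circ\psi^j$ we get $\norm{F^jf}\le Ca^j\norm f$. If $u$ is supported in $J$ then $\abs u_1\le\alpha_0^M\norm u$, so \eqref{eq:LYT} gives $\norm{\LL^iu}\le C\alpha_0^i\norm u$ for $i\le M$. Let $n\le M$. The sets $T^{-l}I$ with $l<n$ are disjoint, so
\[
 H^nf=\LL^nf-\sum_{l<n}\LL^{n-l}(\one_I\LL^lf),\qquad\text{whence}\quad\norm{H^nf}\le C(n+1)\alpha_0^n\norm f+C\abs f_1 .
\]
If $f$ is supported in $J$, the last term can be absorbed into the first. Since $FH^kF=0$ for $1\le k\le M$,
\[
 \LL_\epsilon^n=H^n+\sum_{i+j+k=n,\ j\ge1}H^iF^jH^k .
\]
The summand maps $f$ to a function of norm at most $C(i+1)\alpha_0^ia^j\big((k+1)\alpha_0^k\norm f+\abs f_1\big)$. As $\alpha_0/a\le\alpha_0/\alpha_1<1$ and $a\le\alpha$, there is $C_*\ge1$ with
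\[
 \norm{\LL_\epsilon^nf}\le C_*a^n\norm f+C_*\abs f_1\qquad(n\le M).
\]
Now choose $a=\alpha C_*^{-1/M}$, which lies in $[\alpha_1,\alpha]$ for large $M$. Then $\norm{\LL_\epsilon^Mf}\le\alpha^M\norm f+C_*\abs f_1$. Iterating this gives (KL3) with rate $\alpha$, $K=1$ and $C_2=C_*$.

The points that stay in $J^\pm$ for $n$ steps of $T_\epsilon$ form a set of measure $a^nm(J^\pm)$. Therefore
\begin{equation}\label{eq:ghost}
 \Lambda_\epsilon(x)\ge\log a+\sup(xg)-\epsilon\abs x .
\end{equation}
Since $a\to\alpha$, Theorem \ref{thm:rate} shows that $\Lambda_\epsilon\to\bar\Lambda$. The convergence is locally uniform by \eqref{eq:lip}. For $s\in(\inf g,\sup g)$, \eqref{eq:ghost} confines the supremum defining $r_\epsilon(s)$ to a bounded set, so $r_\epsilon(s)\to\bar r(s)$.

It remains to prove the strict inequalities, which we do to the right of $0$; the other side is symmetric. Let $x_+=\sup U_\alpha$. If $x_+=\infty$ then $\Lambda_0'(x)\to\sup g$ as $x\to\infty$, and there is nothing to prove. Otherwise $x_+\in U_{\alpha_0}$. Theorem \ref{thm:main} for the constant family with rate $\alpha_0$ shows that $\Lambda_0$ is analytic, and hence strictly convex, on $U_{\alpha_0}$. Since $\Lambda_0(x)-x\sup g$ is non-increasing, it follows that $s_+:=\Lambda_0'(x_+)<\sup g$ and that $\Lambda_0<\bar\Lambda$ on $(x_+,\infty)$. For $s_+<s<\sup g$ we have $\bar r(s)=sx_+-\Lambda_0(x_+)$. This is less than $r_0(s)$, because $sx-\Lambda_0(x)$ has positive derivative at $x_+$.
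\end{proof}

For instance, let $T$ be the doubling map and $g(y)=\sin2\pi y$. Then $\abs{g+g\circ T}_\infty<2$, so $\Lambda_0(x)\le c\abs x$ with $c<1$, and $U_\alpha$ is bounded for every $\alpha$. Thus (KL) does not imply stability of the whole rate function, even for an analytic map and observable.

\subsection{Three examples for the doubling map}

Let $T(y)=2y\bmod1$ and $g=\one_{[0,1/2)}-\one_{[1/2,1]}$. Since $\Var\LL f\le\frac12\Var f$, we take $\alpha=1/2$ and $K=1$. We have $\LL(z)1=\cosh z$, so $\lambda_0(z)=\cosh z$, $U_{1/2}=\R$ and $2^{-\eta(x)}=e^{\abs x}/(2\cosh x)$.

\begin{example}[The logarithms are necessary]\label{ex:logs}
Let $\epsilon=2^{-M}$, and take $u=\one_{[0,\epsilon]}$ in \eqref{eq:rankone}. As before (KL) holds, now with $\tau=2\epsilon$. Since $\LL(z)^Mu=(e^z/2)^M$, we have $\nu_{0,z}(u)=(e^z/(2\cosh z))^M$.

Fix $x\ge0$ and let $z=x+\zeta/M$ with $\abs\zeta\le1$. By Theorem \ref{thm:main} and \eqref{eq:gap}, $h=\Pi_\epsilon(z)1$ is bounded in $B_\theta$ and tends to $1$ in $L^1(m)$. By \eqref{eq:gap} again, $\nu_{0,z}(h)\to1$. So \eqref{eq:rankone2} gives, uniformly in $\zeta$,
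\[
 \epsilon^{-\eta(x)}\big(\lambda_\epsilon(z)-(1-\epsilon)\lambda_0(z)\big)\longrightarrow e^{(1-\tanh x)\zeta}\cosh x .
\]
Differentiating at $\zeta=0$ shows that, for each $n\ge1$,
\[
 \lambda_\epsilon^{(n)}(x)-\lambda_0^{(n)}(x)\sim(1-\tanh x)^n\cosh x\cdot\epsilon^{\eta(x)}M^n .
\]
Since $\omega_x(\tau)\le C\tau^{\eta(x)}$, the order in \eqref{eq:main} is attained. For $x<0$ use $u=\one_{[1-\epsilon,1]}$.
\end{example}

For the last two examples, let $\FF_k$ be the space of functions that are constant on the dyadic intervals of length $2^{-k}$. Then $\LL(z)\FF_k\subset\FF_{k-1}$ for $k\ge1$. The function $\chi_k=g\circ T^{k-1}$ lies in $\FF_k$ and is orthogonal to $\FF_{k-1}$. Note also that $\LL(g\cdot f\circ T)=0$ for every bounded $f$.

\begin{example}[Positivity is necessary]\label{ex:positive}
Fix $L>0$. For $M\ge2$ and $\epsilon=2^{-M}$, let $\LL_\epsilon=\LL+R$ with $Rf=Lg\chi_M\int\chi_Mf\dm$. Integration by parts gives $\abs{\int\chi_Mf\dm}\le\epsilon\Var f$. So $R$ is uniformly bounded on $\BV$ and on $L^1(m)$, and $\tnorm R\le L\epsilon$. Since $\LL_\epsilon R=0$, we have $\LL_\epsilon^n=\LL_\epsilon\LL^{n-1}$, and (KL) holds with rate $1/2$.

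The operator $\LL_\epsilon(x)$ preserves $\FF_{M-1}$, and maps $g\chi_M$ to $(L\sinh x)g\chi_M$ modulo $\FF_{M-1}$. So it has the eigenvalue $L\sinh x$. For any given $x\ne0$ and large $L$, this exceeds $\lambda_0(x)$ in modulus, and the conclusion of Theorem \ref{thm:main} fails.
\end{example}

\begin{example}[The change of space is necessary]\label{ex:space}
Let $L$ and $1/\epsilon$ be positive powers of $2$. Define integers $M_j$ by $M_1=3$ and $2^{M_{j+1}-M_j}=2^{j+1}L/\epsilon$. For $j\ge1$ let $Y_j=T^{-1}[2^{-j},2^{1-j})$ and $\phi_j=\chi_{M_j}\one_{Y_j}$. The sets $Y_j$ are disjoint, $m(Y_j)=2^{-j}$, and $\one_{Y_j}\in\FF_{j+1}\subset\FF_{M_j-1}$. Put $\LL_\epsilon=P+R$, where
\[
 Pf=(1-\epsilon)\LL f+\epsilon\int f\dm,\qquad Rf=\epsilon\sum_{j\ge1}g\phi_{j+1}\int\phi_jf\dm .
\]
The kernel of $R$ is bounded by $\epsilon$, and $\int Rf\dm=0$. So $\LL_\epsilon$ is Markov, and $\tnorm{\LL_\epsilon-\LL}\le3\epsilon$. By integration by parts, $\abs{\int\phi_jf\dm}$ and $\abs{\int g\phi_jf\dm}$ are at most $2^{-M_j}$ times the variation of $f$ on the interior of $Y_j$. As $\Var(g\phi_j)\le2^{M_j-j+1}$, it follows that $\Var Rf\le2L\Var f$. Each $\phi_j$ is a function of $T$, so $\LL_\epsilon R=0$ and $\LL_\epsilon^n=\LL_\epsilon P^{n-1}$. Thus (KL) holds with rate $1/2$, and Theorem \ref{thm:main} applies at every $x\in\R$.

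On the other hand, $\LL_\epsilon(x)$ maps $\FF_{M_j-1}$ into $\FF_{M_{j+1}-1}$. Modulo the latter space, it maps $g\phi_j$ to $(\epsilon2^{-j}\sinh x)g\phi_{j+1}$. Hence
\[
 \Var\big(\LL_\epsilon(x)^n(g\phi_1)\big)\ge2^{M_{n+1}}\Big\lvert\int g\phi_{n+1}\,\LL_\epsilon(x)^n(g\phi_1)\dm\Big\rvert=4(L\abs{\sinh x})^n .
\]
So the spectral radius of $\LL_\epsilon(x)$ on $\BV$ is at least $L\abs{\sinh x}$. Its eigenvalues are bounded by its $L^1$ norm, which is at most $e^{\abs x}$. For any given $x\ne0$ and large $L$, none of the operators $\LL_\epsilon(x)$ with $\epsilon>0$ is quasi-compact on $\BV$.
\end{example}

\section{Piecewise expanding maps in multiple dimensions}\label{sec:multi}

Let $T$ be a piecewise expanding map of a compact set $X\subset\R^d$ in the sense of Saussol \cite{Saussol}, and let $m$ be normalised Lebesgue measure on $X$. The quasi-H\"older space $\mathbb V_\beta$ consists of the integrable functions supported in $X$ for which
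\[
 [f]_\beta=\sup_{0<\delta\le\delta_0}\delta^{-\beta}\int_{\R^d}\osc(f,B(y,\delta))\,\mathrm{d}y<\infty .
\]
It embeds continuously in $L^\infty(m)$ and compactly in $L^1(m)$, see \cite{Saussol}. So (H1) holds when $\norm\cdot$ is a suitable multiple of $[\cdot]_\beta+\abs\cdot_1$. Condition (H2) follows from
\begin{equation}\label{eq:leibniz}
 [\,\abs f\,]_\beta\le[f]_\beta,\qquad[fh]_\beta\le[f]_\beta\abs h_\infty+\abs f_\infty[h]_\beta .
\end{equation}

\begin{theorem}\label{thm:multi}
Let $B=\mathbb V_\beta$, assume (H3) and (H5), and let $g\in\mathbb V_\beta$ be real. Let $\{\LL_\epsilon\}$ be positive operators satisfying (KL) with rate $\alpha$. Suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T$ has finitely many branches, each bi-Lipschitz on its open domain, and the $\delta$-neighbourhood of the boundary of each domain has measure $O(\delta^\beta)$.
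\item $[\LL_\epsilon f]_\beta\le\alpha[f]_\beta+C\abs f_1$ for all $f\in\mathbb V_\beta$ and all $\epsilon\ge0$.
\end{enumerate}
Then the conclusions of Theorem \ref{thm:main} hold. If $g$ has mean zero and $\sigma_g^2>0$, so do those of Corollary \ref{cor:cumulants} and Theorem \ref{thm:rate}.
\end{theorem}
\begin{proof}
In case (a) we check that $f\circ T\in\mathbb V_\beta$ for every $f\in\mathbb V_\beta$, which gives (H4). Since $f$ is bounded, only small $\delta$ need be considered. Let $L$ be a Lipschitz constant for the branches. If $B(y,\delta)$ lies in one domain, then $\osc(f\circ T,B(y,\delta))\le\osc(f,B(Ty,L\delta))$. After a change of variables these $y$ contribute $O(\delta^\beta)[f]_\beta$ to the integral. Balls that meet the boundary of a domain contribute $O(\delta^\beta)\abs f_\infty$, and the remaining balls contribute nothing.

In case (b), note that (H4) was used for these results only to construct $P_\epsilon$. By \eqref{eq:leibniz} and $w\le1$ we now have $\norm{A_\epsilon f}\le\alpha\norm f+C\abs f_\infty$. So \eqref{eq:P} holds with $p=1$, $\alpha_*=\alpha$ and $P_\epsilon=A_\epsilon$. Then $E_\epsilon=0$, Lemma \ref{lem:error} is trivial, and the rest of the argument is unchanged.
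\end{proof}

Inequality (b) is how (KL3) is verified for Ulam approximations and for stochastic perturbations in \cite[Sections 5.1 and 5.2]{CF}. For these perturbations, Theorem \ref{thm:multi} therefore extends the stability of the rate function from a neighbourhood of the mean to all of $\Lambda_0'(U_\alpha)$.

\end{document}
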